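\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Semi-ampleness on closed fibres over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\red}{\operatorname{red}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MU}{\mathcal{U}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oeta}{\overline{\eta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

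\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Over any field of characteristic zero, an invertible sheaf on a projective family is semi-ample on every fibre as soon as it is semi-ample on the closed fibres. Over a field of characteristic $p$ which is not algebraic over $\F_p$, semi-ampleness on the closed fibres implies relative semi-ampleness, provided that the $p$-parts of the exponents are bounded or that these fibres are geometrically $F$-split.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to S$ be a projective morphism and let $L$ be an invertible sheaf on $X$. Relative ampleness and relative nefness of $L$ can be read off from the restrictions $L_s:=L|_{X_s}$ at the closed points $s\in S$. This paper asks how much these restrictions tell us about semi-ampleness.

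For noetherian $\F_p$-schemes, Cascini and Tanaka proved that $L$ is $f$-semi-ample if $L_s$ is semi-ample for every point $s\in S$, closed or not \cite[Theorem 1.1]{CT}. Witaszek extended this to mixed characteristic, under the assumption that $L$ is also relatively semi-ample on $X_\Q$ \cite{Wit}. For schemes of finite type over an \emph{uncountable} field of any characteristic, semi-ampleness on the closed fibres implies semi-ampleness on all fibres \cite[Lemma 6.1]{CT}. In positive characteristic it then implies $f$-semi-ampleness \cite[Theorem 1.2]{CT}.

The proof of the last two results picks a closed point outside countably many proper closed subsets. Such a point is also available if the field has infinite transcendence degree, but the argument says nothing over $\overline{\Q}$ or $\F_p(t)$. Over $\overline{\F}_p$ the conclusion is false.

Our first result removes every assumption on the field in characteristic zero.

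\begin{thm}\label{t-zero}
Let $k$ be any field of characteristic zero and let $f\colon X\to S$ be a projective morphism of $k$-schemes of finite type. Let $L$ be an invertible sheaf on $X$ such that $L_s$ is semi-ample for every closed point $s\in S$.

Then there is an integer $m>0$ such that $L_s^{m}$ is globally generated for every point $s\in S$. In particular, if $S$ is reduced, then $L$ is $f$-semi-ample over a dense open subset of $S$.
\end{thm}

One cannot conclude that $L$ is $f$-semi-ample over all of $S$, even for $k=\mathbb C$ \cite[\S 7.2]{CT}. In positive characteristic we do reach this conclusion, and we obtain criteria which involve only the closed fibres.

\begin{thm}\label{t-p}
Let $k$ be a field of characteristic $p>0$ which is not algebraic over $\F_p$, and let $f\colon X\to S$ be a projective morphism of $k$-schemes of finite type. Let $L$ be an invertible sheaf on $X$ such that $L_s$ is semi-ample for every closed point $s\in S$.

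Then the following are equivalent:
\begin{enumerate}
\item $L$ is $f$-semi-ample.
\item There is an integer $e>0$ such that, for every closed point $s$, the sheaf $L_s^{m_s}$ is globally generated for some $m_s>0$ not divisible by $p^e$.
\item As $s$ runs over the closed points, the reduced geometric fibres of the contractions defined by the $L_s$ have bounded degree.
\end{enumerate}
Moreover, these conditions hold if all the closed fibres of $f$ are geometrically $F$-split, or if they all have dimension at most one.
\end{thm}

The assumption on $k$ is optimal (Example~\ref{e-nodal}). In characteristic zero, much less than the set of all closed points is needed.

\begin{thm}\label{t-int}
Let $S$ be a variety over a field $k$ of characteristic zero, with a dominant generically finite morphism $t\colon S\to\A^r_k$. Let $f\colon X\to S$ be a projective morphism and let $L$ be an invertible sheaf on $X$ such that $L_s$ is semi-ample for every $s\in t^{-1}(\Z^r)$.

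Then $L$ is semi-ample on the generic fibre of $f$.
\end{thm}

For numerically trivial sheaves on smooth fibres, semi-ample means torsion, and statements of this kind go back to N\'eron's specialisation theorem \cite{Ner}. Esnault and Langer \cite{EL}, following work of Andr\'e in characteristic zero, treat vector bundles which are trivialised by \'etale covers of the closed fibres. Their theorem, like Theorem~\ref{t-p}, singles out $\overline{\F}_p$ and restricts the $p$-part of the orders involved.

\begin{rem}
In positive characteristic our result falls short of the statement one would most like. We do not know whether the conditions of Theorem~\ref{t-p} always hold when $k$ has finite positive transcendence degree over $\F_p$. The theorem shows that a counterexample would need exponents divisible by arbitrarily large powers of $p$, together with contractions whose fibres have unbounded degree.
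\end{rem}

\subsection{Description of the proof}

We use two notions. In both of them, $X$ is a closed subscheme of a projective space over an algebraically closed field.

\begin{dfn}\label{d-chart}
Let $L$ be nef. A \emph{chart} of $(X,L)$ is a proper surjective morphism $\varphi\colon U\to V$ with geometrically connected fibres, from an open subscheme $U\subset X$ onto a variety $V$, such that
\begin{itemize}
\item every irreducible component of $U$ dominates $V$,
\item $L|_U$ is torsion, and
\item the numerical dimension of $L|_{\overline U}$ is at least $\dim V$.
\end{itemize}
\end{dfn}

\begin{dfn}\label{d-type}
Let $L$ be semi-ample, with contraction $g\colon X\to Z$. Let $\Phi$ be a polynomial and let $m>0$. We say that $(X,L)$ \emph{has type $(\Phi,m)$} if, for all closed points $z$ in some non-empty open subset of $Z$, the scheme $g^{-1}(z)_{\red}$ has Hilbert polynomial $\Phi$ and $L^m$ is trivial on it.
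\end{dfn}

A chart remains a chart when $V$ is shrunk. A pair may have several types. By constructibility, it suffices to check the condition of Definition~\ref{d-type} on a dense subset of an irreducible component of $Z$, and the condition is invariant under extensions of algebraically closed fields.

The main theorems are deduced from three statements. We write $\oeta$ for the geometric generic point of $S$.

\begin{theorema}\label{t-A}
Let $L$ be a nef invertible sheaf on a projective scheme $X$ over an algebraically closed field. Assume that $(X,L)$ has a chart, and that $L$ is semi-ample on every closed subscheme whose support is not all of $X$.

Then $L$ is semi-ample.
\end{theorema}

\begin{theorema}\label{t-B}
Let $f\colon X\to S$ be a projective surjective morphism onto a variety over an algebraically closed field $k$. Let $L$ be an invertible sheaf on $X$ such that $L_s$ is semi-ample for all $s$ in a Zariski dense set $\Sigma\subset S(k)$. Assume one of the following:
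\begin{enumerate}
\item $k$ has characteristic zero and $L$ is semi-ample on $(X_{\oeta})_{\red}$.
\item $X_{\oeta}$ is reduced and the pairs $(X_s,L_s)$, for $s\in\Sigma$, have a common type.
\end{enumerate}

Then $(X_{\oeta},L_{\oeta})$ has a chart.
\end{theorema}

\begin{theorema}\label{t-C}
In the situation of Theorem~\ref{t-int}, assume that $k$ is algebraically closed and that $X_{\oeta}$ is reduced and non-empty.

Then the pairs $(X_s,L_s)$ have a common type for all $s$ in some Zariski dense subset of $S(k)$ contained in $t^{-1}(\Z^r)$.
\end{theorema}

(I) If $L_{\oeta}$ is not semi-ample, we pass to a minimal closed subscheme of $X_{\oeta}$ on which it is not semi-ample. By Theorem~\ref{t-A}, this subscheme has no chart. The proof of Theorem~\ref{t-A} adapts Keel's idea of lifting from a large thickening \cite[\S 1]{Keel} to sheaves which are big only on the base of a chart.

(II) Theorem~\ref{t-B} produces a chart, and hence a contradiction, once the contractions of enough closed fibres are bounded. In characteristic $p$ the bound comes from \cite[Theorem 1.1]{CT}, applied to curves in a model of $S$ over a smaller field.

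(III) In characteristic zero the bound is Theorem~\ref{t-C}, which is the central point. We show that two semi-ample fibres have a common type if one of them has good reduction and they are congruent modulo a high enough power of a prime $p$. The plan of working in a small $p$-adic disc is borrowed from Maulik and Poonen \cite{MP}. The estimate which makes it succeed is a version in several variables of the one behind the $p$-adic Rolle theorem \cite[Chapter 6, \S 2.4]{Rob}.

\section{Preliminary results}

\subsection{Notation and conventions}\label{s-nc}

\begin{itemize}
\item A \emph{variety} is an integral separated scheme of finite type over a field. We write $L^m$ for $L^{\otimes m}$, and \emph{free} for globally generated. Freeness and semi-ampleness on a projective scheme over a field are unaffected by field extensions.

\item Our questions are local on $S$, so we fix an embedding $X\subset\mathbb P^N_S$, with hyperplane class $H$. The \emph{degree} of a reduced projective scheme is the sum of the degrees of its irreducible components. Over an algebraically closed field, the reduced closed subschemes of $\mathbb P^N$ of bounded degree have finitely many Hilbert polynomials \cite[\S 2]{Gro}.

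\item The \emph{contraction} of a semi-ample sheaf $L$ is the projective morphism $g\colon X\to Z$ such that $g_*\MO_X=\MO_Z$ and a power of $L$ is the pull-back of an ample invertible sheaf. Every free positive power of $L$ is such a pull-back.

\item The \emph{numerical dimension} $\nu(L)$ of a nef sheaf is the largest dimension of a closed subvariety $Y$ with $L^{\dim Y}\cdot Y>0$. Equivalently, it is the largest $j$ such that $L^j\cdot H^{\dim X'-j}\cdot X'>0$ for some irreducible component $X'$ of $X$. If $L$ is semi-ample, then $\nu(L)=\dim Z$.

\item To \emph{modify} a variety $S$ is to replace it by a variety which is dominant and generically finite over it, pulling back all the data. We use the limit and constructibility theorems of \cite[IV, \S\S 8--9]{EGA} without comment. After a modification, the reduced irreducible components of $X$ are flat over $S$, and their geometric fibres are integral and are the distinct irreducible components of the geometric fibres of $f$. Then $\nu(L_s)$ is the same at all geometric points where $L_s$ is nef.

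\item An $\F_p$-scheme $Y$ is \emph{$F$-split} if $\MO_Y\to F_*\MO_Y$ splits as a homomorphism of $\MO_Y$-modules.
\end{itemize}

We shall use twice that a finite universal homeomorphism of schemes of finite type over a field of characteristic $p$ is a factor of an iterated Frobenius morphism \cite[Proposition 6.6]{Kol}.

\subsection{Basic results}

\begin{lemma}\label{l-min}
Let $f\colon X\to S$ be a projective morphism to a variety. Assume that $L_s$ is nef for some $s\in S$ and that $L_{\oeta}$ is not semi-ample.

Then, after modifying $S$, there is a closed subscheme $X'\subset X$ such that $L$ is nef but not semi-ample on $X'_{\oeta}$, and is semi-ample on every other closed subscheme of $X'_{\oeta}$.
\end{lemma}

\begin{proof}
The sheaf $L_{\oeta}$ is nef, by \cite[Lemma 2.6]{CT} applied over $\MO_{S,s}$. Since $X_{\oeta}$ is noetherian, it has a minimal closed subscheme on which $L$ is not semi-ample. This subscheme is defined over a finite extension of $K(S)$, and we spread it out.
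\end{proof}

\begin{lemma}\label{l-lift}
Let $X$ be projective over a noetherian local $\F_p$-algebra, with closed fibre $X_0$. Let $L$ be semi-ample on all the fibres, and let $\sigma\in H^0(X_0,L^m)$ with $m>0$.

Then $\sigma^q$ lifts to $H^0(X,L^{mq})$ for all large powers $q$ of $p$. In particular, if $L^m|_{X_0}$ is free, then $L^{mq}$ is free for large $q$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{CT}, $L$ is semi-ample. Let $g\colon X\to Z$ be its contraction, with $L^N=g^*A$ for an ample $A$. The morphism
\[
\gamma\colon P:=\Spec_X\bigoplus_{n\in\Z}L^n\longrightarrow C:=\Spec_Z\bigoplus_{n\in\Z}g_*L^n
\]
is proper and $\gamma_*\MO_P=\MO_C$. Thus it has geometrically connected fibres, and the finite part of the Stein factorisation of $P_0\to C_0$ is a universal homeomorphism. Hence, for large $q$, the function $\sigma^q$ on $P_0$ comes from $C_0$. Taking the homogeneous part, it comes from a section of $(g_*L^{mq})|_{Z_0}$.

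Higher powers of this section are sections of $(g_*L^i\otimes A^j)|_{Z_0}$ with $0\le i<N$ and $j$ large. They lift to $Z$ by Serre vanishing.
\end{proof}

\subsection{Models in positive characteristic}\label{s-model}

Let $k\neq\overline\F_p$ be algebraically closed of characteristic $p$. Let $S$ be a $k$-variety, equipped with finitely many objects of finite presentation. These data descend to a variety $S_0$ over an infinite finitely generated subfield $k_0\subset k$. Write $k_0$ as the function field of a curve $B$ over a subfield $k_1$, and spread out the data to a $k_1$-variety $\MS\to B$ with generic fibre $S_0$. We call $\MS$ a \emph{model}. It may be shrunk at will.

The closed points of $S_0$ are the generic points of the curves in $\MS$ which dominate $B$. Semi-ampleness at the generic point of a curve spreads to an open subset of that curve. So, if $L_s$ is semi-ample for all $s\in S(k)$, then every model has a closed point $o$ such that $L_o$ is semi-ample. The same applies to a section of a group scheme being torsion.

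For a closed point $o\in\MS$, let $\Sigma_o\subset S(k)$ be the set of points lying over the generic point of a curve which passes through $o$ and dominates $B$. There is a curve through $o$ which is not contained in any prescribed proper closed subset of $\MS$. Thus $\Sigma_o$ is Zariski dense. For $s\in\Sigma_o$, normalising the curve gives a discrete valuation ring $R_s$ and a morphism $\Spec R_s\to\MS$ which sends the closed point to $o$ and the generic point to the image of $s$.

The next lemma is essentially N\'eron's theorem. We include a short proof.

\begin{lemma}\label{l-torsion}
Let $k$ be as above, and let $Y\to V$ be a flat projective morphism of $k$-schemes of finite type with geometrically reduced and connected fibres. Let $L$ be an invertible sheaf on $Y$ which is torsion on every closed fibre.

Then a single positive power of $L$ is trivial on all the closed fibres.
\end{lemma}

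\begin{proof}
By noetherian induction, it suffices to show that $L$ is torsion on the geometric generic fibre when $V$ is a variety. We may modify $V$, so that the relative Picard scheme exists \cite[8.2, Theorem 1]{BLR}. On the geometric generic fibre $L$ is numerically trivial, so a power of it lies in $\Pic^0$. By Chevalley's structure theorem, after a further modification this power is a section of a subgroup scheme $G\subset\Pic_{Y/V}$ with an exact sequence
\[
0\to\mathbb G_m^n\times G'\to G\to A\to0,
\]
where $A$ is an abelian scheme and $G'$ is killed by a power of $p$.

Let $a$ be the image of this section in $A$. Choose a model over which $A$ has constant $p$-rank, and a closed point $o$ at which $a$ is torsion. After taking a multiple, $a(o)=0$. For $s\in\Sigma_o$, reduction is injective on the torsion of $A(R_s)$. Indeed, for every prime $\ell$, including $p$, the finite flat scheme $A[\ell]$ has the same number of geometric points on both fibres. Hence $a$ vanishes on $\Sigma_o$, and so $a=0$.

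Therefore a power of $L$ is a section of $\mathbb G_m^n$. It is given by units on $V$ whose values on $V(k)$ are all roots of unity. Since $k\ne\overline\F_p$, these units are constant, and $L$ is torsion.
\end{proof}

\section{Charts and semi-ampleness}

This section is devoted to Theorem~\ref{t-A}. The characteristic of the ground field $\Omega$ is arbitrary.

Let $\tau$ be a trivialisation of $L$ on an open set $U\subset X$, and let $x$ be a point of $U$ with values in a finite extension of $\Omega((u))$. Then $x$ extends to a point of $X$ over the valuation ring. We let $\ord_x\tau$ be the valuation of $x^*\tau$ with respect to the lattice $x^*L$, normalised by $\ord u=1$.

\begin{lemma}\label{l-ord}
Let $\varphi\colon U\to V$ be a chart of $(X,L)$ and let $\tau$ be a trivialisation of $L|_U$. If $x$ and $y$ are points as above with $\varphi(x)=\varphi(y)$, then $\ord_x\tau=\ord_y\tau$.
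\end{lemma}

\begin{proof}
The fibre over $\varphi(x)$ is projective and geometrically connected, so $x$ and $y$ are joined by a chain of curves in it. After a finite extension, with valuation ring $R$, we may thus assume that $x$ and $y$ come from rational points of a smooth projective geometrically connected curve mapping to this fibre.

Choose a regular projective model of the curve over $R$ which maps to $X$. On this model the divisor of $\tau$ is vertical. Since $L$ is nef, it has non-negative degree on every component of the closed fibre. By Zariski's lemma it is a rational multiple of the closed fibre. Hence it has the same intersection number with the sections $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-A}]
Let $\varphi\colon U\to V$ be a chart. If $V$ is a point, then $U$ is open and closed in $X$, and the assertion is clear. Assume that $\dim V>0$.

\setcounter{step}{0}
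\begin{step}
After shrinking $V$ and replacing $L$ by a power, there are proper morphisms $\pi\colon X'\to X$ and $\psi\colon X'\to\overline V$, where $\overline V$ is a projective variety, a nef invertible sheaf $M$ on $\overline V$, and an effective Cartier divisor $E$ on $\overline V$, such that:
\begin{enumerate}
\item[(a)] $V=\overline V\setminus E$ and $M(-E)$ is ample.
\item[(b)] $\pi^{-1}(U)=\psi^{-1}(V)$, and $\pi$ is an isomorphism over $U$.
\item[(c)] $D:=\psi^*E$ is an effective Cartier divisor.
\item[(d)] $\pi^*L\simeq\psi^*M$.
\end{enumerate}
\end{step}

We may assume that $L|_U$ has a trivialisation $\tau$, that $\varphi$ is flat, and that some closed subvariety $Y\subset U$ is finite and flat of degree $e>0$ over $V$. Choose a projective compactification $\overline V$ to which the morphism $V\to\Hilb^e(X)$ extends, and let $\overline Y\subset X\times\overline V$ be the resulting family. Let $M$ be the norm of $L|_{\overline Y}$ along $\overline Y\to\overline V$. It is trivialised on $V$ by $\Nm(\tau)$.

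Let $X'\subset X\times\overline V$ be the scheme-theoretic closure of the graph of $\varphi$. As $\varphi$ is proper, (b) holds. The sheaf $\pi^*L^e\otimes\psi^*M^{-1}$ is trivialised on $U$ by
\[
\theta:=\tau^e/\varphi^*\Nm(\tau).
\]
Let $x$ be an $\Omega[[u]]$-point of $X'$ whose generic point lies in $U$. The order of $\Nm(\tau)$ at $\psi(x)$ is the sum of the numbers $\ord_y\tau$, where $y$ runs over the $e$ geometric points of $Y$ above $\varphi(x)$, counted with multiplicity. By Lemma~\ref{l-ord}, $\theta$ has order zero at $x$.

By the valuative criterion for integrality, in any local trivialisation both $\theta$ and $\theta^{-1}$ are integral over $\MO_{X'}$. (Integrality may be checked modulo nilpotents.) Let $j\colon U\to X'$ be the inclusion, and replace $X'$ by the spectrum of the finite algebra $\MO_{X'}[\theta,\theta^{-1}]\subset j_*\MO_U$. Then $\pi^*L^e\simeq\psi^*M$.

Since $\psi$ is surjective, $M$ is nef. Since $\pi(X')=\overline U$, the last condition of Definition~\ref{d-chart} shows that $M$ is big. By Kodaira's lemma, $M^a(-E)$ is ample for some $a>0$ and some effective Cartier divisor $E$ containing $\overline V\setminus V$. Shrinking $V$ and taking powers, we obtain (a) and (d). Finally, (c) holds because $U$ is schematically dense in $X'$ and flat over $V$.

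\begin{step}
$L$ is semi-ample.
\end{step}

Let $I$ be the ideal of the reduced subscheme $X\setminus U$, and set $J_n:=\pi_*\MO_{X'}(-nD)$. By Deligne's formula, the identity of $\MO_U$ extends to a homomorphism $I^a\pi_*\MO_{X'}\to I$ for some $a>0$. The divisor $D$ has support $\pi^{-1}(X\setminus U)$, so $J_n\subset I^a\pi_*\MO_{X'}$ for large $n$ by \cite[III, 3.3.2]{EGA}. Hence we can fix $n$ such that:
\begin{itemize}
\item there is an $\MO_X$-linear map $\varepsilon\colon J_n\to I$ which is the identity on $U$,
\item $M^n(-nE)$ is free, and
\item $H^1(\overline V,\psi_*\MO_{X'}\otimes M^m(-nE))=0$ for all $m\ge n$.
\end{itemize}
The last property is Fujita's vanishing theorem \cite{Fuj}. Applying $\varepsilon$ to the pull-backs of the sections of $M^n(-nE)$, we see that $L^n$ has no base points in $U$.

Choose $c$ such that $\MO_{\overline V}(-cE)$ kills all the local sections of $R^1\psi_*\MO_{X'}$ supported on $E$. Then the composite
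\[
\psi_*\MO_{(n+c)D}\to R^1\psi_*\MO_{X'}(-(n+c)D)\to R^1\psi_*\MO_{X'}(-nD)
\]
is zero. So the image of $\psi_*\MO_{(n+c)D}\to\psi_*\MO_{nD}$ lies in the subsheaf $\psi_*\MO_{X'}/\psi_*\MO_{X'}(-nD)$. By the vanishing above, if $m\ge n$, then any section of $\pi^*L^m$ on $(n+c)D$ agrees on $nD$ with a global section.

Choose $r$ so large that $I^r\MO_{X'}\subset\MO_{X'}(-(n+c)D)$ and that $\varepsilon\circ\pi^*\colon I^r\to I$ is the inclusion. The second condition can be achieved because the two maps agree on $U$. Let $X_r\subset X$ be defined by $I^r$. By assumption, $L^m|_{X_r}$ is free for some positive multiple $m$ of $n$.

Let $\sigma\in H^0(X_r,L^m)$, and choose $\sigma'\in H^0(X',\pi^*L^m)$ which agrees with $\pi^*\sigma$ on $nD$. Take local lifts $\sigma_\alpha$ of $\sigma$ to $X$. The local sections
\[
\sigma_\alpha+\varepsilon(\sigma'-\pi^*\sigma_\alpha)
\]
agree on overlaps, since $\sigma_\alpha-\sigma_\beta$ is a section of $I^rL^m$. They define a global section of $L^m$ which is congruent to $\sigma$ modulo $I$. Thus $L^m$ has no base points in $X\setminus U$ either.
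\end{proof}

\section{Construction of charts}

In this section we prove Theorem~\ref{t-B}. We may modify $S$ throughout. Note that $L_{\oeta}$ is nef, as in Lemma~\ref{l-min}.

\subsection{Thickenings in characteristic zero}

\begin{proof}[Proof of Theorem~\ref{t-B} in case (1)]
We may assume that $S$ is affine and that $L|_{X_{\red}}$ is semi-ample over $S$, with contraction $g\colon X_{\red}\to Z$. Let $\MN$ be the nilradical of $\MO_X$. Choose an integral affine open set $V=\Spec B\subset Z$ such that
\begin{itemize}
\item there is an \'etale $S$-morphism $(x_1,\dots,x_\nu)\colon V\to\A^\nu_S$,
\item $L^m$ is trivial on $g^{-1}(V)$ for some $m>0$, and
\item the sheaves $\MN^a/\MN^{a+1}$, for $a\ge0$, and all their direct and higher direct images are flat over $V$.
\end{itemize}
Let $U\subset X$ be the open subscheme with support $g^{-1}(V)$, and let $U_j\subset U$ be defined by $\MN^j$. The sheaves $\MN^a/\MN^b$ on $U$ are flat over $S$.

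We show by induction on $j$ that, after shrinking $V$, the morphism $g\colon U_1\to V$ extends to an $S$-morphism $\varphi_j\colon U_j\to V$. Any such extension is proper. Suppose that $\varphi_j$ is given. Since $\MN/\MN^{j+1}$ is an $\MO_{U_j}$-module, its cohomology groups on $U$ are finite $B$-modules. After shrinking $V$ they are free, and so they commute with base change on $S$. Consider the connecting map
\[
\delta\colon B=H^0(U_1,\MO_{U_1})\to H^1(U,\MN/\MN^{j+1}).
\]
We can compute $\delta(b)$ from local lifts of $\varphi_j^*b$ to $U_{j+1}$. This shows that $\delta$ is an $\MO_S$-linear derivation.

Let $s\in\Sigma$. Choose a multiple $N$ of $m$ and sections $\sigma_i$ which generate $L_s^N$. On $(U_1)_s$ they are functions on $V_s$, and they define a quasi-finite morphism from $V_s$ to a projective space. Their ratios lift to $U_s$ wherever they are defined, so the derivation $\delta_s$ kills them. The function field of any component of $V_s$ is finite, hence separable, over the field generated by these ratios. As $\delta_s$ takes values in a free module, $\delta_s=0$.

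The union of the $V_s$ with $s\in\Sigma$ is dense in $V$, so $\delta=0$. Therefore the $x_i$ lift to $U_{j+1}$. Since $V\to\A^\nu_S$ is \'etale, these lifts determine $\varphi_{j+1}$. For large $j$ we obtain $\varphi\colon U\to V$.

The class of $L^m|_U$ comes from an element
\[
\xi\in H^1(U,1+\MN)\overset{\log}{\simeq}H^1(U,\MN).
\]
After shrinking $V$, the right-hand side is a free $B$-module and commutes with base change on $S$. Let $s\in\Sigma$, and let $V'\subset V_s$ be a dense affine open set such that $L$ is torsion on $U':=\varphi_s^{-1}(V')$. Every unit on $U'\cap(U_1)_s$ comes from $V'$, and so it lifts to $U'$. Hence $H^1(U',1+\MN_s)\to\Pic U'$ is injective. Thus $\xi|_{U'}$ is a torsion element of a $\Q$-vector space, and it vanishes. By density, $\xi=0$.

So $L^m|_U$ is trivial. The restriction of $\varphi_{\oeta}$ over a connected component of $V_{\oeta}$ is a chart, the numerical condition being satisfied because $g$ is the contraction of $L|_{X_{\red}}$.
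\end{proof}

\subsection{Contractions of a fixed type}

\begin{proof}[Proof of Theorem~\ref{t-B} in case (2)]
Let $(\Phi,m)$ be the common type. In this proof, an \emph{equivalence} means an isomorphism in characteristic zero, and a finite universal homeomorphism in characteristic $p$.

For $v\in\Hilb^\Phi(X/S)$, let $F_v$ be the corresponding subscheme. Let $C$ be the constructible set of those $v$ for which $F_v$ is geometrically reduced and connected and $L^m|_{F_v}$ is trivial. After modifying $S$, we may assume for all $s\in S(k)$ that $X_s$ is reduced, and that each reduced irreducible component of $\overline{C_s}$ is the fibre of a reduced irreducible component of $\overline C$. We may also assume that the latter components have geometrically integral fibres.

Fix $s\in\Sigma$. Let $g\colon X_s\to Z$ be the contraction, and let $Z^\circ\subset Z$ be an irreducible open set as in Definition~\ref{d-type}. After shrinking $Z^\circ$, there is an equivalence $Z'\to Z^\circ$ from a variety such that $(X_s\times_ZZ')_{\red}\to Z'$ is flat with reduced fibres. This family gives a morphism $h\colon Z'\to\Hilb^\Phi(X_s)$.

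Let $O\subset C_s$ be the open subset defined by $F_v\subset g^{-1}(Z^\circ)$. For a closed point $v\in O$, the scheme $F_v$ is contracted by $g$. It has the same Hilbert polynomial as the reduced fibre containing it, so it equals that fibre. Thus $O=h(Z')$, and the closure of $O$ is an irreducible component of $\overline{C_s}$. Replacing $\Sigma$ by a dense subset, we may assume that this closure is $V_s$, for a fixed component $V$ of $\overline C$. Let $\MU\to V$ be the universal family and let $\pi\colon\MU\to X$ be the projection.

We claim that $\pi_s$ is an equivalence over $g^{-1}(Z^\circ)$. The image of $Z'$ in $Z^\circ\times V_s$ is closed. Let $\Gamma$ be its closure in $Z\times V_s$. Then $\Gamma\to V_s$ is surjective, and by flatness $g(F_v)=\{z\}$ for all closed points $(z,v)\in\Gamma$. Therefore $F_v$ meets $g^{-1}(Z^\circ)$ only if $v\in O$. It follows that $O$ is open in $V_s$ and that $\pi_s$ is proper and bijective over $g^{-1}(Z^\circ)$. In characteristic zero, $h$ provides a section of $\pi_s$ over this set and $\MU|_O$ is reduced. This proves the claim.

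Let $G\subset X$ be the largest open set over which $\pi$ is an equivalence. After shrinking $S$, its formation commutes with passing to geometric fibres. By the claim, the open set $\{v\in V\mid F_v\subset G\}$ is non-empty. Hence there is a non-empty open set $V^\circ\subset V_{\oeta}$, contained in $C_{\oeta}$, such that $\pi$ induces an equivalence from $\MU|_{V^\circ}$ onto an open set $U\subset X_{\oeta}$. By Grauert's theorem, we may shrink $V^\circ$ so that $L^m$ is trivial on $\MU|_{V^\circ}$.

In characteristic zero we obtain $\varphi\colon U\to V^\circ$. In characteristic $p$, factoring a power of Frobenius through $\pi$ gives a morphism $\varphi\colon U\to(V^\circ)^{(q)}$ with the same fibres as sets, and shows that $L^{mq}|_U$ is trivial. Since $\MU\to V$ is flat, every component of $U$ dominates the base, and $\overline U=\pi(\MU)_{\oeta}$. For $s\in\Sigma$, the numerical dimension of $L$ on $\pi(\MU)_s$ is at least $\dim Z^\circ=\dim V_s$. The same inequality then holds over $\oeta$ (\S\ref{s-nc}), so $\varphi$ is a chart.
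\end{proof}

\section{$p$-adic rigidity of contractions}

In this section we prove Theorem~\ref{t-C}. Let $p$ be an odd prime, let $W:=W(\overline\F_p)$ and $K:=W[1/p]$, and let $v$ be the valuation with $v(p)=1$. We write $W\langle x\rangle$ for the $p$-adic completion of $W[x_1,\dots,x_d]$. All formal schemes are $p$-adic, flat and topologically of finite type over $W$. For such a formal scheme $\T$, we denote by $\T_n$ its reduction modulo $p^n$ and by $\T_K$ its rigid generic fibre.

\subsection{Tubes}

\begin{dfn}
A \emph{tube of level $n\ge1$} is a formal scheme $\T$ together with
\begin{enumerate}
\item a proper flat morphism $\gamma\colon\T_n\to\A^d_{W/p^n}$ with geometrically reduced and connected fibres, and
\item a morphism $\sigma\colon\Spf W\langle x\rangle\to\T$ which is a section of $\gamma$ modulo $p^n$.
\end{enumerate}
\end{dfn}

Any automorphism of $W\langle x\rangle$ transforms a tube into a tube of the same level. We call this a \emph{change of coordinates}.

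\begin{lemma}\label{l-sat}
For any tube, $\sigma^*\colon\MO(\T)\to W\langle x\rangle$ is injective, its image is closed, and its cokernel has no $p$-torsion.
\end{lemma}

\begin{proof}
By flatness, $\MO(\T)/p$ injects into $\MO(\T_1)=\overline\F_p[x]$, and this injection is $\sigma^*$ modulo $p$. The lemma follows, since both rings are $p$-adically complete and have no $p$-torsion.
\end{proof}

We now pass to the part of a tube lying over a residue disc, using a dilatation (cf.\ \cite[3.2]{BLR}). Let $n\ge2$, let $\gamma\colon\T_n\to\A^d_{W/p^n}$ be any flat morphism, and let $c\in W^d$. On an affine open set $\Spf R\subset\T$, choose lifts $\widetilde x_i\in R$ of $\gamma^*x_i$ and put
\[
R':=R\langle x'_1,\dots,x'_d\rangle/(\widetilde x_i-c_i-px'_i)_{1\le i\le d}.
\]
Modulo $p$ the equations form a regular sequence, so $R'$ is flat over $W$. Another choice of lifts changes $x'$ by a multiple of $p^{n-1}$. Hence these rings glue to a formal scheme $\T'\to\T$, and $x'$ defines a morphism $\gamma'\colon\T'_{n-1}\to\A^d_{W/p^{n-1}}$. By construction:
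\begin{itemize}
\item $\gamma'$ is the base change of $\gamma$ modulo $p^{n-1}$ along $x=c+px'$.
\item $\T'_K$ is an admissible open subset of $\T_K$.
\end{itemize}
If $\T$ is a tube, then $x'\mapsto\sigma(c+px')$ lifts uniquely to a morphism $\sigma'$ into $\T'$, which is a section of $\gamma'$ modulo $p^{n-1}$. Thus $\T'$ is a tube of level $n-1$. We call it the \emph{dilatation} of $\T$ at $c$.

The next result says that, if a tube carries $d$ independent functions, then its approximate fibration becomes an exact one after $d$ dilatations. The essential point is that this number does not depend on the functions.

\begin{prop}\label{p-rolle}
Let $\T$ be a tube of level $d+1$ and let $w_1,\dots,w_d\in\MO(\T)$. Assume that, for every $b\in W^d$, the space $\T_K$ is smooth at $\sigma(b)$ and the germ of $dw_1\wedge\dots\wedge dw_d$ at $\sigma(b)$ is non-zero.

Then, after $d$ dilatations and changes of coordinates, $\sigma^*$ is bijective.
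\end{prop}

\begin{proof}
The assumption on the $w_i$ is preserved by both operations. Let $\Lambda$ be the image of $\sigma^*$, and suppose that $x_1,\dots,x_j\in\Lambda$ for some $0\le j<d$. Since $\Lambda$ is closed, it suffices to show that one dilatation and one change of coordinates increase $j$ by one.

If $\Lambda=W\langle x_1,\dots,x_j\rangle$, then by Lemma~\ref{l-sat} all the $w_i$ are convergent power series in $j$ functions on $\T$. This gives $dw_1\wedge\dots\wedge dw_d=0$, which is excluded. So there is $h\in\Lambda$ such that the derivatives $\partial_ih$ with $i>j$ are not all zero. Let $p^e$ be the largest power of $p$ which divides all of them. As $\overline\F_p$ is infinite, there is $c\in W^d$ such that $v(\partial_ih(c))=e$ for some $i>j$. Write
\[
h(c+y)=\sum_Ia_Iy^I.
\]
If $i>j$ and $I_i>0$, then $I_ia_I$ is a coefficient of $(\partial_ih)(c+y)$, so
\[
v(a_I)\ge e-v(I_i).
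\]

Let $\Lambda'\subset W\langle x'\rangle$ be the corresponding image for the dilatation at $c$. It contains $h(c+px')$, and it contains $c_i+px'_i$ for $i\le j$. By Lemma~\ref{l-sat}, it contains $W\langle x'_1,\dots,x'_j\rangle$. Hence it contains $p^{e+1}h'$, where
\[
h':=\sum_{(I_{j+1},\dots,I_d)\ne0}p^{|I|-e-1}a_I\,x'^I.
\]
For any $i>j$ with $I_i>0$, the coefficient of $x'^I$ has valuation at least $|I|-1-v(I_i)$. If $|I|\ge2$, this number is positive: either $v(I_i)=0$, or
\[
|I|\ge3^{v(I_i)}\ge v(I_i)+2.
\]
Therefore $h'\in W\langle x'\rangle$. By the choice of $c$, its reduction modulo $p$ is a non-zero linear form in $x'_{j+1},\dots,x'_d$. Lemma~\ref{l-sat} gives $h'\in\Lambda'$, and $x'_1,\dots,x'_j,h'$ is part of a system of coordinates of $W\langle x'\rangle$.
\end{proof}

\begin{rem}
The estimate has no analogue over $\overline\F_p[[u]]$. For $h=x^p-u^Nx$, the number of dilatations needed to make the linear term dominant tends to infinity with $N$. This is why our method needs a further assumption in characteristic $p$.
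\end{rem}

\subsection{Comparison of congruent fibres}

\begin{proof}[Proof of Theorem~\ref{t-C}]
The proof has four steps.

\setcounter{step}{0}
\begin{step}
Choice of a reference fibre and of a prime.
\end{step}

After modifying $S$, we may assume that $S$ is affine, that $t$ is \'etale, that $f$ is flat with geometrically reduced fibres, and that the components of $X$ are as in \S\ref{s-nc}. Let $\Sigma:=t^{-1}(\Z^r)$. There are an integer $\nu$ and an irreducible component $X^1$ of $X$ such that
\[
\nu(L_s)=\nu(L|_{X^1_s})=\nu\qquad\text{for all }s\in\Sigma.
\]
Put $d:=\nu+1$ and fix $s_0\in\Sigma$. Let $g\colon X_{s_0}\to Z$ be the contraction. Replacing $L$ by a power, we may assume that $L_{s_0}=g^*A$ for an invertible sheaf $A$. Consider the $\mathbb G_m$-torsors
\[
P:=\Spec_X\bigoplus_{n\in\Z}L^n,\qquad C:=\Spec_Z\bigoplus_{n\in\Z}A^n.
\]
Let $P^1\subset P$ be the inverse image of $X^1$, and let $\gamma\colon P_{s_0}\to C$ be the base change of $g$.

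Since $g(X^1_{s_0})$ has dimension $\nu=\dim Z$, it is a component of $Z$. Hence a general point $y\in P^1_{s_0}(k)$ has the following properties:
\begin{itemize}
\item Near $y$ we have $P=P^1$, and both $P\to S$ and $\gamma$ are smooth at $y$.
\item There are an affine neighbourhood $C^\circ$ of $\gamma(y)$ and an \'etale morphism $x\colon C^\circ\to\A^d$ with $x^{-1}(0)=\{\gamma(y)\}$.
\item Over $C^\circ$, the morphism $\gamma$ is flat with geometrically reduced and connected fibres.
\end{itemize}
The fibre $F$ of $\gamma$ through $y$ maps isomorphically onto a fibre of $g$. Let $\Phi$ be its Hilbert polynomial.

All these data, with the stated properties, descend to a finitely generated subring $R_0\subset k$. By Cassels' theorem \cite{Cas}, $R_0$ embeds into $\Z_p$ for infinitely many $p$. Fix an odd such prime and change base along $R_0\to\Z_p\subset W$, keeping the same notation. Let $F_0$ and $y_0$ be the reductions of $F$ and $y$ modulo $p$.

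As $t$ is \'etale, every element of $t(s_0)+p^{d+2}\Z^r$ lifts to a point $a\in S(W)$ with
\[
a\equiv s_0\pmod{p^{d+2}}.
\]
These points are algebraic over the fraction field of $R_0$. After embedding the algebraic closure of that field in $k$ into $\overline K$, they define points of $\Sigma$, and these are Zariski dense. So it suffices to prove that $(X_{a,\overline K},L)$ has type $(\Phi,1)$ for every such $a$. By assumption, $L$ is semi-ample on $X_{a,K}$.

\begin{step}
Construction of a tube in $P_a$.
\end{step}

The flat $W$-schemes $P_a$ and $P_{s_0}$ agree modulo $p^{d+2}$. So $\gamma^{-1}(C^\circ)$ determines an open formal subscheme of the completion of $P_a$, whose reduction modulo $p^{d+2}$ carries the flat morphism $x\circ\gamma$ to $\A^d$. Let $\T$ be its dilatation at $0$.

Modulo $p^{d+1}$, the base change of $C^\circ\to\A^d$ along $x=px'$ is an isomorphism, because it is \'etale and is an isomorphism modulo $p$. Thus $\T_{d+1}\to\A^d_{W/p^{d+1}}$ is a base change of $\gamma$ over $C^\circ$. In particular it is proper and flat, and $\T_1=F_0\times\A^d$.

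The section $\{y_0\}\times\A^d$ of $\T_1$ lies in the smooth locus. It therefore lifts to a section modulo $p^{d+1}$, and then to a morphism $\sigma\colon\Spf W\langle x\rangle\to\T$, since $\T$ is smooth over $W$ along it. So $\T$ is a tube of level $d+1$, and $\T_K$ is open in the analytification of $P_{a,K}$. For $b\in W^d$, the point $\sigma(b)$ reduces to $y_0$. Hence it is a smooth point of $P_{a,K}$ lying on $P^1_{a,K}$.

\begin{step}
Deformation of $F_0$ into $X_a$.
\end{step}

The contraction of $L$ on $X_{a,K}$ has a target of dimension $\nu$. So, for some $N>0$, there are $w_1,\dots,w_d\in H^0(X_a,L^N)$ without common zeros on $X_{a,K}$. They define morphisms
\[
w\colon P_{a,K}\to\A^d_K\setminus\{0\},\qquad [w]\colon X_{a,K}\to\mathbb P^\nu_K,
\]
and the Stein factorisation of $[w]$ is the contraction. As $L$ has numerical dimension $\nu$ on $X^1_{a,K}$, the morphism $w$ is dominant on the integral scheme $P^1_{a,K}$. Thus $dw_1\wedge\dots\wedge dw_d$ has a non-zero germ at every $\sigma(b)$.

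By Proposition~\ref{p-rolle}, we may replace $\T$ by a tube of level one such that $\sigma^*$ is bijective. Its inverse defines a morphism
\[
\rho\colon\T\to\Spf W\langle x\rangle
\]
which lifts the projection $\T_1=F_0\times\A^d\to\A^d$. Hence $\rho$ is proper and flat.

For $b\in W^d$, the morphism from $\rho^{-1}(b)$ to the completion of $X_a$ is a closed immersion, since it is one modulo $p$. It factors through $P_a$, which trivialises $L$ on $\rho^{-1}(b)$. By Grothendieck's existence theorem \cite[III, \S 5]{EGA}, $\rho^{-1}(b)$ is the completion of a $W$-flat closed subscheme $F_b\subset X_a$, and the trivialisation is algebraic. So we may also view $F_b$ as a closed subscheme of $P_a$. Its closed fibre is $F_0$. Therefore $F_{b,K}$ is geometrically reduced and connected, it has Hilbert polynomial $\Phi$, and $L$ is trivial on it.

\begin{step}
For general $b$, the scheme $F_{b,K}$ is a fibre of the contraction.
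\end{step}

On $\T$ we have $w=\omega\circ\rho$ for some $\omega\in W\langle x\rangle^d$. The Jacobian determinant $J$ of $\omega$ is non-zero, because $dw_1\wedge\dots\wedge dw_d\neq0$.

Let $b\in W^d$ with $J(b)\ne0$. Then $b$ is an isolated reduced point of $\omega^{-1}(\omega(b))$. Since $\T_K$ is open in the analytification of $P_{a,K}$, the closed subscheme $F_{b,K}$ of $w^{-1}(\omega(b))$ is also open. The projection
\[
w^{-1}(\omega(b))\to[w]^{-1}([\omega(b)])
\]
is a $\mu_N$-torsor, so it is open and closed. Hence $F_{b,K}\subset X_{a,K}$ is a connected component of a fibre of $[w]$. In other words, it is a reduced fibre of the contraction.

By the inverse function theorem, the points $[\omega(b)]$ are Zariski dense in $\mathbb P^\nu$. So these fibres lie over a dense subset of a $\nu$-dimensional component of the target of the contraction. Thus $(X_{a,\overline K},L)$ has type $(\Phi,1)$.
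\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t-int}]
We may assume that $k$ is algebraically closed and that $t$ is quasi-finite. Suppose that $L_{\oeta}$ is not semi-ample. The hypothesis is preserved by modifying $S$ and by passing to closed subschemes of $X$. So we may assume that $X$ is the scheme $X'$ of Lemma~\ref{l-min}. By Theorem~\ref{t-A}, the pair $(X_{\oeta},L_{\oeta})$ has no chart.

If $X_{\oeta}$ is not reduced, then $L$ is semi-ample on $(X_{\oeta})_{\red}$, and Theorem~\ref{t-B}(1) gives a chart. If $X_{\oeta}$ is reduced, then Theorem~\ref{t-C} and Theorem~\ref{t-B}(2) give a chart. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-zero}]
Let $s\in S$ be any point. Apply Theorem~\ref{t-int} to a dense affine open subset of the reduced closure of $s$, with $t$ a Noether normalisation. It follows that $L_s$ is semi-ample. A power of $L$ which is free on $X_s$ is free on the fibres over a dense open subset of $\overline{\{s\}}$. By noetherian induction, a single power works for all $s$.

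If $S$ is reduced, then its local rings at the generic points are fields, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-p}]
Clearly (1) implies (2). It also implies (3), because the fibres in question are the reduced geometric fibres of the contraction of $L$ over $S$. If the closed fibres of $f$ have dimension at most one, then (3) holds, since each fibre of a contraction is a point or a union of irreducible components of a geometric fibre of $f$.

It remains to deduce (1) from (2), from (3), and from the $F$-splitting assumption. By \cite[Theorem 1.1]{CT}, it is enough to prove that $L_{\oeta}$ is semi-ample when $k$ is algebraically closed and $S$ is a variety.

\setcounter{step}{0}
\begin{step}
Assuming (2) or (3), it suffices to find a Zariski dense set of points $s\in S(k)$ for which the pairs $(X_s,L_s)$ have a common type.
\end{step}

Both conditions are preserved by modifying $S$ and by passing to a closed subscheme $X'\subset X$. For (3), note that a fibre of the contraction of $X'_s$ is a connected component of the intersection of $X'_s$ with a fibre of the contraction of $X_s$, and apply B\'ezout's inequality.

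So, if $L_{\oeta}$ is not semi-ample, we may assume that $X$ is as in Lemma~\ref{l-min}. In characteristic $p$, semi-ampleness can be checked on the reduced structure \cite[Lemma 1.4]{Keel}. Hence $X_{\oeta}$ is reduced. A common type on a dense set then contradicts Theorem~\ref{t-A} and Theorem~\ref{t-B}(2).

\begin{step}
Condition (3) gives a common type.
\end{step}

Only finitely many Hilbert polynomials occur among the reduced fibres of the contractions. So there is a polynomial $\Phi$ such that, for a dense set of $s$, the pair $(X_s,L_s)$ has type $(\Phi,n_s)$ for some $n_s$.

Consider the constructible subset of $\Hilb^\Phi(X/S)$ which parametrises the geometrically reduced and connected subschemes on which $L$ is numerically trivial. On the subscheme given by any of its closed points, $L$ is also semi-ample, and hence torsion. By Lemma~\ref{l-torsion}, applied to a stratification of this subset, we can choose $n_s$ independently of $s$.

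\begin{step}
Condition (2) gives a common type.
\end{step}

Take a model $\MS$ as in \S\ref{s-model}, a closed point $o\in\MS$, and $m>0$ such that $L_o^m$ is free. Let $s\in\Sigma_o$, and let $g\colon X_s\to Z$ be the contraction. By Lemma~\ref{l-lift}, applied over $R_s$, the sheaf $L_s^{mq}$ is free for some power $q$ of $p$. Thus $L_s^{mq}$ and $L_s^{m_s}$ are both pull-backs of invertible sheaves on $Z$. The greatest common divisor of $mq$ and $m_s$ divides $n:=mp^e$, which does not depend on $s$. Hence $L_s^n=g^*A$ for an ample invertible sheaf $A$.

Let $Z^1$ be an irreducible component of $Z$, of dimension $j$. Let $X^1$ be an irreducible component of $X_s$ which dominates it, and let $F$ be a general fibre of $X^1\to Z^1$. Then
\[
\deg F_{\red}\le(A^j\cdot Z^1)\deg F_{\red}\le n^j\,(L^j\cdot H^{\dim X^1-j}\cdot X^1).
\]
The right-hand side and the number of components of $X_s$ are bounded independently of $s$. So the reduced fibres of $g$ over general points of $Z^1$ have finitely many possible Hilbert polynomials, and $L^n$ is trivial on them. Therefore one type occurs on a dense subset of $\Sigma_o$.

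\begin{step}
If the closed fibres are $F$-split, then $L_{\oeta}$ is semi-ample.
\end{step}

Let $F\colon X\to X^{(p)}$ be the relative Frobenius morphism over $S$. The map $\MO_{X^{(p)}}\to F_*\MO_X$ splits if and only if
\[
\operatorname{Hom}(F_*\MO_X,\MO_{X^{(p)}})\to H^0(X^{(p)},\MO_{X^{(p)}})
\]
is surjective. Over a dense affine open subset of $S$, both sides commute with base change. So the splitting on the closed fibres gives a splitting on the generic fibre. We may thus choose a model $\MS$ over which the family is flat and its relative Frobenius morphism splits. The same then holds for the iterated relative Frobenius morphisms, and after any base change.

Choose $o\in\MS$ and $m>0$ such that $L_o^m$ is free. Let $s\in\Sigma_o$ and $R:=R_s$, and let $X_0$ be the closed fibre of $X_R$. By Lemma~\ref{l-lift}, for large $q$ the $q$-th powers of a basis $\sigma_i$ of $H^0(X_0,L^m)$ lift to $X_R$. Apply the splitting of $X_R\to X_R^{(q)}$ to these lifts. We obtain sections of $(L^m)^{(q)}$ on $X_R^{(q)}$ which restrict to the basis $\sigma_i^{(q)}$ on the closed fibre. The Frobenius of $R$ is flat, so by flat base change
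\[
H^0(X_R,L^m)\to H^0(X_0,L^m)
\]
is surjective.

Hence $h^0(L_s^m)\ge h^0(L_o^m)$ for all $s$ in the dense set $\Sigma_o$. By semicontinuity, $h^0$ is constant near $o$. By Grauert's theorem, all the sections of $L_o^m$ extend over a neighbourhood of $o$. Thus $L^m$ is free on the generic fibre.
\end{proof}

\section{Examples}

Let $C$ be the nodal curve obtained from $\mathbb P^1_k$ by identifying $0$ with $\infty$. Let $S:=\mathbb G_m=\Pic^0C$, let $X:=C\times S$, and let $L$ be a Poincar\'e sheaf. Then $L_s$ is semi-ample if and only if $s$ is a root of unity. In particular, $L$ is not semi-ample on the generic fibre.

\begin{ex}\label{e-nodal}
Let $k$ be algebraic over $\F_p$. For every closed point $s$, the sheaf $L_s$ is torsion of order prime to $p$. So conditions (2) and (3) of Theorem~\ref{t-p} hold. The fibres have dimension one. They are also geometrically $F$-split, because $\omega_C$ is trivial and Frobenius is injective on $H^1(C,\MO_C)$. Thus every sufficient condition in Theorem~\ref{t-p} fails to imply (1) over every such field. This is a variant of the example in \cite[\S 7.1]{CT}.
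\end{ex}

\begin{ex}
Let $k=\overline\Q$. Then $L_s$ is semi-ample for a Zariski dense set of closed points, all of which are algebraic integers. So $\Z^r$ cannot be replaced by an arbitrary Zariski dense set in Theorem~\ref{t-int}.
\end{ex}

\begin{thebibliography}{EGA}

\bibitem[BLR]{BLR}
S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CT]{CT}
P. Cascini and H. Tanaka, \emph{Relative semi-ampleness in positive characteristic}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 617--655; version with errata, arXiv:1706.04845.

\bibitem[Cas]{Cas}
J. W. S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. \textbf{14} (1976), 193--198.

\bibitem[EGA]{EGA}
A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III, IV, Publ. Math. IH\'ES, 1961--1967.

\bibitem[EL]{EL}
H. Esnault and A. Langer, \emph{On a positive equicharacteristic variant of the $p$-curvature conjecture}, Doc. Math. \textbf{18} (2013), 23--50.

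\bibitem[Fuj]{Fuj}
T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983, 519--528.

\bibitem[Gro]{Gro}
A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, exp. 221, 1961.

\bibitem[Kee]{Keel}
S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. (2) \textbf{149} (1999), 253--286.

\bibitem[Kol]{Kol}
J. Koll\'ar, \emph{Quotient spaces modulo algebraic groups}, Ann. of Math. (2) \textbf{145} (1997), 33--79.

\bibitem[MP]{MP}
D. Maulik and B. Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. \textbf{161} (2012), 2167--2206.

\bibitem[N\'er]{Ner}
A. N\'eron, \emph{Probl\`emes arithm\'etiques et g\'eom\'etriques rattach\'es \`a la notion de rang d'une courbe alg\'ebrique dans un corps}, Bull. Soc. Math. France \textbf{80} (1952), 101--166.

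\bibitem[Rob]{Rob}
A. M. Robert, \emph{A course in $p$-adic analysis}, Graduate Texts in Mathematics \textbf{198}, Springer, 2000.

\bibitem[Wit]{Wit}
J. Witaszek, \emph{Relative semiampleness in mixed characteristic}, arXiv:2106.06088.

\end{thebibliography}

\end{document}
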